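# Propagation of chaos for kinetic annihilation by a telescoping sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lods, Nota and Pezzotti proved propagation of chaos for a Kac model with annihilation when the collision frequency is bounded. For unbounded kernels they proved subsequential convergence to a solution of a limit hierarchy. We obtain both theorems from one elementary inequality. We measure how far the $k$-particle correlation function falls below the tensor product. The inequalities for these deficits telescope in $k$, and the deficits vanish because the harmonic series diverges. The argument gives convergence in $L^1$ for all their kernels, including hard spheres.

## 1. Introduction

### The model

Let $\alpha\in[0,1]$. For $v,v_*\in\mathbb R^3$ and $\omega\in\mathbb S^2$, put
$$v'=v-[(v-v_*)\cdot\omega]\,\omega,\qquad v_*'=v_*+[(v-v_*)\cdot\omega]\,\omega .$$
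As in [1, §§1.2–1.3], the kernel $B(z,\omega)\ge0$ is a measurable function of $|z|$ and of the angle between $z$ and $\omega$, and
$$\Sigma(z):=\int_{\mathbb S^2}B(z,\omega)\,d\omega\le\lambda|z|^\gamma\qquad\text{for some }\lambda>0,\ \gamma\in[0,1].$$
Since $v',v_*'$ are even in $\omega$, we may assume that $B$ is even in $\omega$. Let $f_0$ be a probability density on $\mathbb R^3$ with finite third moment. Write $E_0=\int|v|^2f_0$ and $\langle v\rangle=(1+|v|^2)^{1/2}$.

The kinetic equation is
$$\partial_tf(v)=\iint B(v-v_*,\omega)\big[(1-\alpha)f(v')f(v_*')-f(v)f(v_*)\big]\,d\omega\,dv_*,\qquad f(0)=f_0. \tag{1}$$
A *solution* is a nonnegative $f\in C([0,\infty);L^1(\langle v\rangle^2dv))$ that satisfies (1) in time-integrated form and has $\int_0^T\!\int|v|^3f<\infty$ for every $T$.

The particle system starts with $N$ particles in volume $1/\varepsilon$. Its master equation, for symmetric functions $\Psi_n(t)\in L^1(\mathbb R^{3n})$, is
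$$\begin{aligned}\partial_t\Psi_n(V)={}&\varepsilon\sum_{i<j\le n}\int B(v_i-v_j,\omega)\big[(1-\alpha)\Psi_n(V^{ij})-\Psi_n(V)\big]\,d\omega\\&+\frac{\varepsilon\alpha}2\iint\Sigma(v-v_*)\,\Psi_{n+2}(V,v,v_*)\,dv\,dv_* .\end{aligned}\tag{2}$$
Here $V^{ij}$ is $V$ after a collision of $v_i$ and $v_j$, and $\Psi_n\equiv0$ for $n>N$. Initially $\Psi_N=N!\,f_0^{\otimes N}$ and $\Psi_n=0$ for $n<N$. The rescaled correlation functions are
$$f_\ell^\varepsilon(t)=\sum_{n\ge\ell}\frac{\varepsilon^\ell}{(n-\ell)!}\int\Psi_n(t)\,dv_{\ell+1}\cdots dv_n .$$

**Theorem.** *Equation (1) has a unique solution $f$. For every $\ell\ge1$ and $T<\infty$,*
$$\sup_{0\le t\le T}\big\|f_\ell^\varepsilon(t)-f(t)^{\otimes\ell}\big\|_{L^1(\mathbb R^{3\ell})}\longrightarrow0\qquad\text{as }N\to\infty,\ \varepsilon N\to1. \tag{3}$$
*The limits form a weak solution of the annihilated Boltzmann hierarchy. That is, $\sum_k2^{-k}\int(1+|V|)f(t)^{\otimes k}$ is bounded in $t$, and for every bounded measurable $\Phi$ on $\mathbb R^{3k}$,*
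$$\begin{aligned}\int\Phi f(t)^{\otimes k}=\int\Phi f_0^{\otimes k}+\sum_{i\le k}\int_0^t\!\!\iint &B(v_i-v_{k+1},\omega)\big[(1-\alpha)\Phi(\dots,v_i',\dots)-\Phi\big]\\&\times f(s)^{\otimes(k+1)}\,d\omega\,dv_1\cdots dv_{k+1}\,ds,\end{aligned}\tag{4}$$
*where $v_i'$ results from the collision of $v_i$ with $v_{k+1}$.*

### Previous results

Lods, Nota and Pezzotti [1] prove two main theorems, for $0<\alpha<1$:

- **Theorem 1.7.** Along a subsequence, $f_\ell^\varepsilon$ converges weakly-$*$ to a weak solution of the hierarchy.
- **Theorem 1.8.** If $\Sigma$ is bounded, then $f_\ell^\varepsilon\to f^{\otimes\ell}$ weakly-$*$, locally uniformly in time.

Their proof, inspired by [3], extracts a limit by compactness and identifies the limit hierarchy. It then proves uniqueness for that hierarchy by iterating Duhamel's formula on successive short time intervals. They leave propagation of chaos for hard spheres open [1, §6], and take the well-posedness of (1) from Bagland and Lods [2].

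For systems with a fixed number of particles and bounded rates, the standard proofs use series expansions (Kac [4], McKean [5]), coupled interaction graphs (Graham and Méléard [6]), or correlation errors (Paul, Pulvirenti and Simonella [7]). The last two methods give total variation errors of order $\ell^2/N$. After the reformulation in Section 2, these methods could also be applied to (2) with bounded $\Sigma$.

For elastic hard spheres, the known proofs use martingale problems [8], the Hewitt–Savage theorem [9], stability estimates for the limit equation [10, 11], or a variational formulation [12]. Kolokoltsov [13] develops a general theory of weak limits with a varying number of particles.

### What is new

The Theorem contains both main theorems of [1] under the same hypotheses. It also removes the boundedness assumption from Theorem 1.8 and replaces weak convergence by $L^1$ convergence.

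The main contribution is the convergence proof in Section 3. It consists of one inequality, (14), and its sum over $k$. It needs no compactness, series expansion, coupling, restart in time or uniqueness theorem, and it treats bounded and unbounded kernels together. No result of the cited papers is used. We do not address uniqueness for the infinite hierarchy [1, Conjecture 6.1], which the proof does not need.

Several ingredients are classical. Keeping killed particles in cemetery states is standard. Making the collision operator order-preserving by adding a term built from a conserved quantity goes back to Arkeryd [14]; see also Norris [15]. Differential inequalities linking consecutive marginals were used by Lacker [16] for the relative entropy of diffusions. The step I have not found in the literature is to estimate only the energy-weighted *positive part* of the error and let the resulting inequalities telescope.

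## 2. Keeping the dead particles

Instead of removing annihilated particles, we mark them as dead and freeze their velocities. Particle number and energy are then conserved.

### The pair operator

Let $X$ be the disjoint union of two copies of $\mathbb R^3$, each with Lebesgue measure. Its points are live states $v$ and dead states $v^\dagger$. On $X^2$, set $\sigma(v,v_*)=\Sigma(v-v_*)$ for live pairs and $\sigma=0$ otherwise. For a function $h$ on $X^2$, put $Lh=Kh-\sigma h$, where
$$Kh(v,v_*)=(1-\alpha)\int B(v-v_*,\omega)\,h(v',v_*')\,d\omega,\qquad Kh(v^\dagger,v_*^\dagger)=\alpha\,\Sigma(v-v_*)\,h(v,v_*),$$
and $Kh=0$ on mixed pairs. The operator $K$ commutes with exchanging the two variables. The map $(v,v_*)\mapsto(v',v_*')$ is an isometric involution that preserves $B$. Hence
$$\int_{X^2}\varphi\,Kh=\iiint B\,h(v,v_*)\big[(1-\alpha)\varphi(v',v_*')+\alpha\,\varphi(v^\dagger,v_*^\dagger)\big]\,d\omega\,dv\,dv_* . \tag{5}$$

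Extend $f_0$ by zero to the dead states. With $c=\lambda(1+E_0)$, define
$$w(v)=w(v^\dagger)=\frac{\langle v\rangle^2}{1+E_0},\qquad a(v)=c\langle v\rangle,\qquad a(v^\dagger)=0 .$$
Then $\int wf_0=1$. Since $|v-v_*|^\gamma$ is bounded both by $\langle v\rangle\langle v_*\rangle$ and by $\langle v\rangle+\langle v_*\rangle$,
$$\sigma(x,y)\le a(x)w(y),\qquad\sigma(x,y)\le a(x)+a(y). \tag{6}$$
Finally, set
$$\mathcal Ch(x)=\int Lh(x,y)\,dy,\qquad Ph(x)=\mathcal Ch(x)+a(x)\int w(y)h(x,y)\,dy .$$
These operators have two properties on which the proof rests.

**Positivity.** The operator $P$ is order-preserving. This follows from (6), because
$$Ph(x)=\int\big[Kh+(a(x)w(y)-\sigma)h\big](x,y)\,dy .$$

**Conservation.** By (5), $\int Lh=0$ whenever $\sigma h\in L^1$. Both kinds of collision preserve $w(x)+w(y)$, so $L$ commutes with multiplication by functions of this sum. If $h\ge0$ is symmetric and $I:=\int a(x)w(x)w(y)h<\infty$, then (5) and (6) give
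$$\int w(x)Kh=\frac12\int\big(w(x)+w(y)\big)Kh=\int w(x)\sigma h\le I .$$
Therefore
$$\int w\,\mathcal Ch=0,\qquad\int w\,|\mathcal Ch|\le2I,\qquad\int w\,Ph=I. \tag{7}$$

We write $L_{ij}$ for $L$ acting on the variables $(x_i,x_j)$. On functions of $k+1$ variables, $\mathcal C_i$ and $P_i$ denote $\mathcal C$ and $P$ acting on $(x_i,x_{k+1})$.

### The kinetic equation

Let $f$ be any solution of (1); one is constructed in Section 4. Extend it to $X$ by
$$g(t,v)=f(t,v),\qquad g(t,v^\dagger)=\alpha\int_0^t\!\!\int\Sigma(v-v_*)f(s,v)f(s,v_*)\,dv_*\,ds .$$
Then $\partial_tg=\mathcal C(g\otimes g)$. The function
$$M(t):=\int a\,w\,g(t)$$
is integrable on bounded time intervals, by the moment condition on $f$. Conservation gives $\int g=\int wg=1$, and the product rule gives
$$\partial_tg^{\otimes k}=\sum_{i\le k}\mathcal C_i\,g^{\otimes(k+1)}. \tag{8}$$

Test (8) against $\Phi$, extended by zero to configurations containing a dead particle. By (5), this gives (4). Also $\int(1+|V|)f^{\otimes k}\le1+\sqrt{kE_0}$ by Cauchy–Schwarz. This proves the last assertion of the Theorem.

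### The particle system

On $X^N$, put $\mathcal L=\sum_{i<j}L_{ij}$ and $S=\sum_jw(x_j)$. The operator $\mathcal L$ commutes with multiplication by $\mathbf 1_{\{S\le r\}}$ and is bounded on $L^1(\{S\le r\})$. On that space $e^{t\mathcal L}$ preserves mass. It also preserves positivity, because $\mathcal L$ plus a large constant does. Letting $r\to\infty$ defines $e^{t\mathcal L}$ on $L^1(X^N)$.

Thus $F(t)=e^{t\mathcal L}f_0^{\otimes N}$ is a symmetric probability density. Since $\mathcal Lf_0^{\otimes N}\in L^1$, it solves $\partial_tF=\mathcal LF$ in $L^1$. Let $F_k$ be its $k$-particle marginal, and write $(N)_k=N!/(N-k)!$.

The solution of (2) is
$$\Psi_n(t,v_1,\dots,v_n)=(N)_n\int F(\varepsilon t,v_1,\dots,v_n,v_{n+1}^\dagger,\dots,v_N^\dagger)\,dv_{n+1}\cdots dv_N .$$
To check this, differentiate in $t$. Live pairs give the first line of (2), and mixed pairs give nothing. Dead pairs give the second line, because $(N)_n\binom{N-n}2=\frac12(N)_{n+2}$. The solution is unique by downward induction on $n$: given $\Psi_{n+2}$, equation (2) on each ball $\{|V|\le r\}$ is a linear ODE with a bounded operator.

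Now $(N)_n/(n-\ell)!=(N)_\ell\binom{N-\ell}{n-\ell}$, and the binomial coefficient counts the choices of the remaining live particles. Summing over $n$ gives
$$f_\ell^\varepsilon(t)=\varepsilon^\ell(N)_\ell\,F_\ell(\varepsilon t)\qquad\text{on live configurations.} \tag{9}$$

## 3. Proof of convergence

**Step 1: discard configurations with too much energy.** By the weak law of large numbers, there are numbers $R=R_N\ge N$ with $R/N\to1$ and $\int_{\{S\le R\}}f_0^{\otimes N}\to1$. Define
$$\rho_k(t)=\frac{(N)_k}{R^k}\int\mathbf 1_{\{S\le R\}}F(t/R)\,dx_{k+1}\cdots dx_N .$$
Then $0\le\rho_k(t)\le F_k(t/R)$. The integrand $G$ is symmetric and solves $\partial_tG=R^{-1}\mathcal LG$. For $k<N$ we therefore have
$$\partial_t\rho_k=\sum_{i\le k}\mathcal C_i\rho_{k+1}+\frac1R\sum_{i<j\le k}L_{ij}\rho_k,\qquad\int w(x_{k+1})\rho_{k+1}\,dx_{k+1}\le\rho_k. \tag{10}$$
The equation is the usual BBGKY hierarchy: pairs with both indices above $k$ integrate to zero. For the inequality, use symmetry to replace $(N-k)w(x_{k+1})$ by $\sum_{j>k}w(x_j)$, which is at most $R$.

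**Step 2: the deficits.** Put $W_k=w(x_1)\cdots w(x_k)$ and
$$h_k=g^{\otimes k}-\rho_k,\qquad u_k=\max(h_k,0),\qquad d_k=\int W_ku_k,\qquad e_k=\int a(x_1)W_ku_k .$$
The function $u_k$ is symmetric. The reason for taking the positive part is that $0\le u_k\le g^{\otimes k}$, so all its moments are controlled by $g$. In particular,
$$0\le e_k\le M\qquad\text{for all }k\le N. \tag{11}$$
The inequality in (10) and $\int wg=1$ give
$$h_k\le\int w(x_{k+1})h_{k+1}\,dx_{k+1},\qquad\text{and hence}\qquad d_k\le d_{k+1}. \tag{12}$$
At time zero, $\rho_k(0)\le f_0^{\otimes k}$ and $\int\rho_k(0)\to1$, so $u_k(0)\to0$ in $L^1$. Since $W_ku_k(0)\le W_kf_0^{\otimes k}$, dominated convergence gives $d_k(0)\to0$ for each fixed $k$.

**Step 3: the main inequality.** Let $A_k=\sum_{i\le k}a(x_i)$. By $K\ge0$ and (6),
$$-\sum_{i<j\le k}L_{ij}\rho_k\le(k-1)A_k\rho_k .$$
Subtract the equation in (10) from (8), and add $A_k$ times the first inequality in (12). This gives
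$$\partial_th_k+A_kh_k\le\sum_{i\le k}P_ih_{k+1}+\frac{k-1}RA_k\rho_k .$$
By (7) and the bounded support of $\rho_k$, the function $W_k\partial_th_k$ is integrable on $[0,T]\times X^k$. So $\partial_tu_k=\mathbf 1_{\{h_k>0\}}\partial_th_k$ almost everywhere, and $d_k$ is absolutely continuous. It follows that
$$\partial_tu_k+A_ku_k\le\sum_{i\le k}P_iu_{k+1}+\frac{k-1}RA_kg^{\otimes k}. \tag{13}$$
Indeed, where $h_k>0$ we use $\rho_k<g^{\otimes k}$ and $P_ih_{k+1}\le P_iu_{k+1}$. Elsewhere the left side is zero and the right side is nonnegative.

Integrate (13) against $W_k$. Applying (7) in the variables $(x_i,x_{k+1})$ gives $\int W_kP_iu_{k+1}=e_{k+1}$. After dividing by $k$, we obtain
$$\boxed{\ \frac{d_k'}k\le e_{k+1}-e_k+\frac{k-1}R\,M\ }\qquad(k<N). \tag{14}$$

**Step 4: telescope.** Fix $m\ge\ell$ and let $N>m$. Sum (14) over $\ell\le k\le m$ and integrate in time. By (11) and (12), for $t\le T$,
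$$d_\ell(t)\sum_{k=\ell}^m\frac1k\ \le\ \sum_{k=\ell}^m\frac{d_k(t)}k\ \le\ \sum_{k=\ell}^m\frac{d_k(0)}k+\Big(1+\frac{m^2}R\Big)\int_0^TM .$$
Letting $N\to\infty$ gives
$$\Big(\limsup_{N\to\infty}\ \sup_{t\le T}d_\ell(t)\Big)\sum_{k=\ell}^m\frac1k\le\int_0^TM<\infty .$$
This holds for every $m$, and the harmonic series diverges. Hence $\sup_{t\le T}d_\ell(t)\to0$ for every $T$.

**Step 5: conclusion.** Put $\theta=\varepsilon R$, so that $\theta\to1$. Both $g(\theta t)^{\otimes\ell}$ and $F_\ell(\varepsilon t)$ are probability densities, and $F_\ell(\varepsilon t)\ge\rho_\ell(\theta t)$. Therefore
$$\big\|g(\theta t)^{\otimes\ell}-F_\ell(\varepsilon t)\big\|_1=2\int\big(g(\theta t)^{\otimes\ell}-F_\ell(\varepsilon t)\big)^+\le2(1+E_0)^\ell\,d_\ell(\theta t).$$
The right side tends to zero uniformly on $[0,T]$. So does $\|g(\theta t)-g(t)\|_1$, since $g$ is continuous in $L^1$. Together with (9) and $\varepsilon^\ell(N)_\ell\to1$, this proves (3).

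Every solution of (1) is thus the limit of the same sequence $f_1^\varepsilon$, which proves uniqueness. ∎

## 4. Existence for the kinetic equation

In [1], existence is quoted from [2]. To keep the paper self-contained and cover every measurable kernel, we include a proof by Arkeryd's monotone iteration [14].

We need a form of Povzner's inequality [17]. Write $p=w(x)$ and $q=w(y)$. A collision preserves $p+q$, and $(p+q)^{3/2}\le(p+q)(\sqrt p+\sqrt q)$. It therefore increases $p^{3/2}+q^{3/2}$ by at most $p\sqrt q+q\sqrt p$. Since $\sigma\le c\sqrt{pq}$, formula (5) and symmetry give
$$\int w^{3/2}\,\mathcal C(\psi\otimes\psi)\le c\int w^{3/2}\psi\int w\psi \tag{15}$$
for every $\psi\ge0$ with $\int(1+a)w^{3/2}\psi<\infty$.

Set $g_0=0$ and
$$g_{n+1}(t)=e^{-at}f_0+\int_0^te^{-a(t-s)}P(g_n\otimes g_n)(s)\,ds .$$
By positivity of $P$, the sequence $g_n$ is nonnegative and increasing. We claim that, for all $n$ and $t$,
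$$\int wg_n(t)\le1,\qquad\int w^{3/2}g_n(t)\le e^{ct}\int w^{3/2}f_0,\qquad\int_0^t\!\!\int aw^{3/2}g_n<\infty. \tag{16}$$
Assume this for $n$, and let $\varphi$ be $w$ or $w^{3/2}$. Tonelli's theorem gives
$$\int\varphi g_{n+1}(t)+\int_0^t\!\!\int a\varphi g_{n+1}=\int\varphi f_0+\int_0^t\Big[\int\varphi\,\mathcal C(g_n\otimes g_n)+\int a\varphi g_n\int wg_n\Big].$$
The right side is finite by (7), (15) and (16). This proves the third bound for $n+1$. The last product is at most $\int a\varphi g_{n+1}$, so cancellation leaves
$$\int\varphi g_{n+1}(t)\le\int\varphi f_0+\int_0^t\!\!\int\varphi\,\mathcal C(g_n\otimes g_n).$$
The first two bounds for $n+1$ now follow from (7) and (15).

By monotone convergence, $g=\lim g_n$ satisfies the first two bounds in (16), so $M=\int awg$ is locally bounded. Moreover, with $\mu=\int wg$,
$$\partial_tg=P(g\otimes g)-ag=\mathcal C(g\otimes g)+(\mu-1)\,ag .$$
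By (7), $\mu'=(\mu-1)M$. Since $\mu(0)=1$, we get $\mu\equiv1$. Hence $\partial_tg=\mathcal C(g\otimes g)$, and $\int w|\partial_tg|\le2M$ by (7). The live part of $g$ is therefore a solution of (1). This completes the proof of the Theorem. ∎

## 5. Remark on bounded kernels

If $\Sigma\le\lambda$, as in [1, Theorem 1.8], the convergence proof is shorter still. Take $w\equiv1$, $a\equiv\lambda$ and $R=N$. Positivity, conservation and (6) still hold, while the weights and the energy cutoff disappear.

In this case the argument also gives a rate. We have $e_k=\lambda d_k$ and $M=\lambda$, so (14) reads
$$d_k'\le\lambda k(d_{k+1}-d_k)+\frac{\lambda k(k-1)}N .$$
The functions $y_k=k^2e^{3\lambda t}/N$ satisfy the reverse inequality. Also $d_k(0)=1-(N)_k/N^k\le y_k(0)$ and $d_N\le1\le y_N$. Downward induction on $k$ gives $d_k\le y_k$.

For $\varepsilon=1/N$, the function $f_k^\varepsilon$ is the live part of $\rho_k$. Since $\int h_k\ge0$, we have $\|h_k\|_1\le2d_k$. Thus
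$$\big\|f_k^{1/N}(t)-f(t)^{\otimes k}\big\|_1\le\frac{2k^2e^{3\lambda t}}N ,$$
which is the order obtained in [6, 7] for conservative systems.
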